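\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
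\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tL}{\widetilde{\mathbf{L}}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Short Proof of the Annulus Bootstrap Formula in Liouville CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's conformal bootstrap formula for Liouville theory on an annulus
with one insertion on each boundary circle. The proof covers all $\gamma\in(0,2)$, $\mu\geq0$ and
$\beta_1,\beta_2\in(0,Q)$. It includes the identification of the annulus block with a torus block,
and the convergence of this block at every point of the spectral line. There are three main points.

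1) Without bulk potential, Ward's identity is a first order integration by parts on the circle.

2) Kato's inequality shows that the bulk potential does not change this identity.

3) Convergence of the block follows from Parseval's identity for the free field.
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville conformal field theory (LCFT) on a surface $(\Sigma,g)$ with boundary is the path
integral with action
\[
\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+QK_g\phi+4\pi\mu e^{\gamma\phi}\big)\dd{\rm v}_g
+\frac1{2\pi}\int_{\partial\Sigma}\big(Qk_g\phi+2\pi\mu_\partial e^{\frac\gamma2\phi}\big)\dd\lambda_g ,
\]
where $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. Its central charge is $c_L=1+6Q^2$. One
inserts fields $V_\alpha=e^{\alpha\phi}$ in the bulk and $V_{\beta/2}=e^{\beta\phi/2}$ on the
boundary, with conformal weights $\Delta_\alpha$ and $\Delta_\beta$, where
$\Delta_\alpha=\frac\alpha2(Q-\frac\alpha2)$. The correlation functions were constructed by
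probability on the disk in \cite{HRV} and on the annulus in \cite{Remy}.

The \textbf{conformal bootstrap} expresses correlation functions through structure constants and
conformal blocks. For closed surfaces it was proved in \cite{GKRV,GKRV21}. The first result with
boundary is due to Wu \cite{Wu}. It concerns the annulus $\A_q^1=\{q\leq|z|\leq1\}$ with the metric
$|dz|^2/|z|^2$, with $\mu_\partial=\mu_{B_1}$ on the outer circle and $\mu_\partial=\mu_{B_2}$ on the
inner circle. Our purpose is to give a simpler proof of that result.

Two objects enter the statement. The first is the \textbf{bulk-boundary correlator}
$G^{\mu_B}(\alpha,\beta)$. For $\alpha\in(Q-\frac\beta2,Q)$ it is the disk correlation function
\eqref{defG}, and it extends holomorphically to $|\Re\alpha-Q|<\frac\beta2$
(Proposition \ref{propG}).

The second is the \textbf{conformal block}. For Young diagrams $\nu,\tnu$, let
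$\cW_\beta^{P_1,P_2}(\nu,\tnu)$ be the matrix elements of the chiral vertex operator of weight
$\Delta_\beta$, in orthonormal bases of the Verma modules of weights $\Delta_{Q+iP_1}$ and
$\Delta_{Q+iP_2}$. These coefficients are denoted by $\cW_\A$ in \cite{Wu}. We use their usual
algebraic definition, recalled in Section \ref{secVerma}. The torus two-point block
(see \cite{CCY,GKRV21}) and the annulus two-point block are the series
\begin{align}
\cF^\T(\Delta_{\beta_1},\Delta_{\beta_2},\Delta_{Q+iP_1},\Delta_{Q+iP_2},q_1,q_2)
&=\sum_{\nu,\tnu}\cW_{\beta_1}^{P_1,P_2}(\nu,\tnu)\,\cW_{\beta_2}^{P_2,P_1}(\tnu,\nu)\,
q_1^{|\nu|}q_2^{|\tnu|},\label{torusblock}\\
\cF^\A(\Delta_{\beta_1},\Delta_{\beta_2},\Delta_{Q+iP},q,b_1,b_2)
&=\sum_{\nu,\tnu}\cW_{\beta_1}^{P}(\nu,\tnu)\,\cW_{\beta_2}^{P}(\nu,\tnu)
\Big(\frac q{b_1b_2}\Big)^{|\nu|}(qb_1b_2)^{|\tnu|},\label{annblock}
\end{align}
where $\cW^P_\beta=\cW_\beta^{P,P}$. We abbreviate \eqref{annblock} to $\cF^\A(P)$.

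\begin{theorem}[{\cite[Theorem 1.1]{Wu}}]\label{main}
Let $\gamma\in(0,2)$, $\mu\geq0$, $\mu_{B_1},\mu_{B_2}>0$, $\beta_1,\beta_2\in(0,Q)$, $q\in(0,1)$ and
$|b_1|=|b_2|=1$. Put $I=\R_+$ if $\mu>0$, and $I=\R$ if $\mu=0$. Then
\begin{equation}\label{bootstrap}
\Big\langle V_{\frac{\beta_1}2}(b_1)V_{\frac{\beta_2}2}\Big(\frac q{b_2}\Big)\Big\rangle^{\A_q^1}
=\frac{q^{-\frac1{12}}}{2\sqrt2\,\pi}\int_I G^{\mu_{B_1}}(Q+iP,\beta_1)\,G^{\mu_{B_2}}(Q-iP,\beta_2)\,
q^{\frac{P^2}2}\cF^\A(P)\,\dd P ,
\end{equation}
and the integral converges absolutely. The series $\cF^\A(P)$ converges absolutely for every real
$P$, its sum is continuous in $P$, and
\begin{equation}\label{doubling}
\cF^\A(P)=\cF^\T\Big(\Delta_{\beta_1},\Delta_{\beta_2},\Delta_{Q+iP},\Delta_{Q+iP},
\frac q{b_1b_2},qb_1b_2\Big).
\end{equation}
\end{theorem}

\begin{remark}
The statement differs from the one printed in \cite{Wu} in two details. First, the prefactor there
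is written with a constant $C_{\mathbb D}$, which also enters the definition of $G$ on the spectral
line. We normalise $G$ by \eqref{defG} and compute the prefactor directly (see Remark
\ref{remconst}). Second, for $\mu=0$, \cite{Wu} refers to the spectral resolution of the free field.
That resolution runs over the whole real line, which is why $I=\R$ in this case.
\end{remark}

\subsection{Outline of the proof}

We quote standard facts on Gaussian multiplicative chaos (GMC), and the spectral theory of the
\emph{bulk} Hamiltonian from \cite{GKRV,BGKRV}. The latter is also an input of \cite{Wu}, and says
nothing about Neumann boundaries. No result of \cite{Wu} is used.

\begin{itemize}
\item \textbf{Step 1.} We cut the annulus along its middle circle. The correlation function becomes
the scalar product of two amplitudes. This is a Gaussian computation, done one Fourier mode at a time.

\item \textbf{Step 2.} To expand an amplitude on the eigenstates we need Ward's identity for the
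operators $\bL_n-\tL_{-n}-\bL_0+\tL_0$. These have order one and do not contain $\mu$. They generate
reparametrisations of the circle which fix the insertion. The boundary length is invariant under
reparametrisation. Hence for $\mu=0$ Ward's identity reduces to one Gaussian integration by parts.

\item \textbf{Step 3.} For $\mu>0$ we switch off the bulk potential within distance $s$ of the
boundary. Ward's identity then has an error, equal to $\sinh(ns)$ times a matrix element of the
potential. By Kato's inequality this matrix element is integrable in $s$ near $0$. The error has a
limit as $s\to0$, and since $1/s$ is not integrable, the limit is zero.

\item \textbf{Step 4.} The block does not depend on $\mu$, so we study it at $\mu=0$. There its
coefficients are the coordinates of a vector of $L^2$ in an orthonormal basis, for each fixed $P$.
\end{itemize}

\subsection{Related work}

The plan of cutting the annulus and applying the bulk Plancherel formula is Wu's. What we replace
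is the computation of the descendant coefficients and the proof of convergence. In \cite{Wu}, the
eigenstates are continued to very negative weights and represented by multiple stress energy tensors.
Auxiliary insertions restore the Seiberg bounds. Ward's identity is then proved by a long integration
by parts with fusion estimates, and continued back in all the weights. Convergence for every $P$ is
deduced from the GMC formula for the torus one-point block \cite{GRSS}. We prove Ward's identity
directly on the spectral line, and need none of these steps.

Guillarmou, Rhodes and Wu \cite{GRW1,GRW2} have since proved the bootstrap for general bordered
surfaces. Their general theorem assumes $\gamma<\sqrt2$ when $\mu>0$, and gives blocks defined for
almost every spectral parameter. Their Ward identities come from the differentiability of Segal
amplitudes under deformations of the boundary. This method was developed in \cite{BGKR} and is also
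the basis of \cite{WX}. We do not use it: no surface is deformed below, and neither Segal's axioms
nor the conformal anomaly formula is needed.

Several ideas come from elsewhere. The description of boundary states through $\bL_n-\tL_{-n}$ is due
to Ishibashi \cite{Ish} and Cardy \cite{Cardy}. An integration by parts formula for the Neumann field
on the circle, together with an action of the Witt algebra, appears in Baverez and Jego \cite{BJ};
Lemma \ref{IBP} is a formula of this kind with an insertion. Deriving the convergence of blocks from
a free field representation was proposed by Teschner \cite{Tes}. Obtaining blocks by Fourier transform
from a boundary bootstrap formula is the method of \cite{GRSS2}, as described in \cite{GRW1,GRW2}.
Step 4 is a Hilbert space version of these two ideas. In Step 3 we adapt the usual proofs of Kato's
inequality \cite{Kato} and of the Gaussian case of Wang's Harnack inequality \cite{Wang}. We do not
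know of an earlier use of Kato's inequality to prove a Ward identity.

\section{The LCFT on the disk and the annulus}

We use the coordinates $z=e^{-s+i\theta}$ with $\theta\in\T=\R/2\pi\Z$. The punctured disk is the
half cylinder $s\geq0$, and $\A_q^1$ is the flat cylinder $0\leq s\leq 2t$, where $q=e^{-2t}$.
Throughout, $\beta\in(0,Q)$ and $\mu_B>0$.

\subsection{Gaussian free fields}

Write a real distribution $\phi\in H^{-1}(\T)$ as $\phi=\sum_{k\in\Z}\varphi_ke^{ik\theta}=c+\varphi$,
with $c=\varphi_0$, and let $\partial_k=\partial/\partial\varphi_k$. Under $\P_\T$ the modes
$\varphi_k$, $k\geq1$, are independent centred complex Gaussians with $\E|\varphi_k|^2=1/(2k)$. The
covariance of $\varphi$ is then
\[
\Gamma_\theta(\theta')=-\log|e^{i\theta}-e^{i\theta'}|=\sum_{k\neq0}\frac{e^{ik(\theta'-\theta)}}{2|k|}.
\]
We set $\mu_0=\dd c\otimes\P_\T$ and use the \emph{bilinear} pairing $(F,F')=\int FF'\dd\mu_0$.

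Let $(\phi_s)_{s\geq0}$ be the Markov process with generator
\[
\cL=\sum_{k\in\Z}\Big(\tfrac12\partial_k\partial_{-k}-|k|\varphi_k\partial_k\Big).
\]
Its zero mode $c_s$ is a standard Brownian motion. The modes $k\geq1$ are independent
Ornstein--Uhlenbeck processes: $\varphi_k(s)-e^{-ks}\varphi_k(0)$ is centred with variance
$(1-e^{-2ks})/(2k)$. We write $\E_\phi$ for the expectation given $\phi_0=\phi$. Under $\E_\phi$, the
field $\phi_s(\theta)$ is the harmonic extension of $\phi$ plus a Dirichlet Gaussian free field (GFF)
on the disk. The semigroup $S_sF(\phi)=\E_\phi[F(\phi_s)]$ is symmetric for $\mu_0$.

The Neumann GFF also has independent modes, both on the disk and on the annulus. Once a Lebesgue
distributed constant is added, its zero mode is a Brownian motion with Lebesgue initial law. The
covariance of the mode $k\geq1$ is the Neumann Green function of $k^2-\partial_s^2$. For $s\leq s'$
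this is
\begin{equation}\label{green}
\frac{\cosh(ks)\,e^{-ks'}}{k}\quad\text{(disk)},\qquad
\frac{\cosh(ks)\cosh(k(2t-s'))}{k\sinh(2kt)}\quad\text{(annulus)}.
\end{equation}
In particular, the Neumann field on the disk is the process $(\phi_s)$ started from
$c+\sqrt2\varphi$, with $(c,\varphi)$ distributed according to $\mu_0$.

\subsection{Multiplicative chaos and correlation functions}

Let $\phi^\eps$ be the average of the field on circles or half circles of radius $\eps$ in the flat
metric of the cylinder. The bulk and boundary chaos measures are
\[
M=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma\phi^\eps}\dd s\,\dd\theta,\qquad
M^\partial=\lim_{\eps\to0}\eps^{\gamma^2/4}e^{\frac\gamma2\phi^\eps}\dd\theta .
\]
We write $M(s,s')$ for the mass of $(s,s')\times\T$. The insertion $V_{\beta/2}(b)$ is the limit of
$\eps^{\beta^2/4}e^{\frac\beta2\phi^\eps(b)}$. As usual \cite{HRV,Remy}, this limit is given by the
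Girsanov transform, which shifts the field by $\beta/2$ times its covariance with $\phi(b)$.

On the disk, inserting $V_{\beta/2}(1)$ therefore amounts to starting $(\phi_s)$ from the measure
\[
\sN_\beta=\text{the law of }c+\sqrt2\varphi+\beta\Gamma_0\text{ under }e^{\beta c/2}\dd c\otimes\P_\T .
\]
We use two standard properties of $M^\partial$ under $\sN_\beta$.

\begin{itemize}
\item[\textbf{(G1)}] $M^\partial$ is a function of the boundary field $\phi=\phi_0$ and does not charge
$\{0\}$. Its mass is $M^\partial(\T)=e^{\gamma c/2}\ell$, where $\ell$ does not depend on $c$. The
variable $\ell$ is finite almost surely because $\beta<Q$ \cite{HRV}. It has negative moments of all
orders because $\Gamma_0$ is bounded below \cite{RV}.

\item[\textbf{(G2)}] (Change of coordinates.) Let $\varrho_\eps$ be a smooth mollifier on $\T$ and set
\[
M^\partial_\eps(\phi,\chi)=\int_\T\chi\,
e^{\frac\gamma2\phi*\varrho_\eps-\frac{\gamma^2}4\E_\T[(\varphi*\varrho_\eps)^2]}\,\dd\theta ,
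\]
where $\E_\T$ is the expectation under $\P_\T$. Let $f$ be a smooth orientation preserving
diffeomorphism of $\T$ with $f(0)=0$, and let $\chi\in C_c(\T\setminus\{0\})$. Then, for each $c$,
\[
M^\partial_\eps(\phi\circ f+Q\log f',\chi)\longrightarrow\int\chi\circ f^{-1}\,\dd M^\partial
\quad\text{in probability.}
\]
\end{itemize}
Property (G2) is the boundary form of the coordinate change rule of \cite{DS}. It holds because
subcritical chaos does not depend on the regularisation \cite{Ber,Sha}. Indeed, the covariances of
$\sqrt2\varphi\circ f$ and $\sqrt2\varphi$ differ by a smooth function, equal to $-2\log f'$ on the
diagonal. This produces a factor $(f')^{-\gamma^2/4}$, and $(f')^{\gamma Q/2-\gamma^2/4}=f'$ is the
Jacobian of $f$.

All the data at the boundary are contained in the measure
\[
\sm=e^{-\mu_BM^\partial(\T)}\,\sN_\beta ,
\]
which is nonzero by (G1). For $\alpha\in(Q-\frac\beta2,Q)$, the \textbf{bulk-boundary correlator} is
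the correlation function $\langle V_\alpha(0)V_{\beta/2}(1)\rangle$ of the Euclidean unit disk,
without the partition function of the GFF. In our coordinates,
\begin{equation}\label{defG}
G^{\mu_B}(\alpha,\beta)=\int\Psi_\alpha\,\dd\sm,\qquad
\Psi_\alpha(\phi)=e^{(\alpha-Q)c}\,
\E_\phi\Big[\exp\Big(-\mu\int e^{\gamma(\alpha-Q)s}M(\dd s,\dd\theta)\Big)\Big].
\end{equation}
On the annulus both curvatures vanish. With $\phi$ equal to $c$ plus the Neumann GFF, the left side
of \eqref{bootstrap} is by definition
\begin{equation}\label{defcorr}
Z\int_\R\E\Big[V_{\frac{\beta_1}2}(b_1)V_{\frac{\beta_2}2}\Big(\frac q{b_2}\Big)
e^{-\mu M(0,2t)-\mu_{B_1}M^\partial(\{s=0\})-\mu_{B_2}M^\partial(\{s=2t\})}\Big]\dd c ,
\end{equation}
where $\Delta_N$ denotes the Neumann Laplacian and
\begin{equation}\label{Z}
Z=\Big(\frac{\det{}'\Delta_N}{\rm area}\Big)^{-1/2}=\frac1{\sqrt2\,\eta(q^2)},\qquad
\eta(q^2)=q^{\frac1{12}}\prod_{k\geq1}(1-q^{2k}).
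\end{equation}
To check this classical value, let $\Delta_D$ be the Dirichlet Laplacian. The product
$\det'\Delta_N\det\Delta_D$ is the determinant of the doubled torus, which is $16t^2\eta(q^2)^4$
\cite{OPS}. The quotient $\det'\Delta_N/\det\Delta_D$ is that of the circle, which is $4\pi^2$. So
$\det'\Delta_N=8\pi t\,\eta(q^2)^2$, while the area is $4\pi t$.

\section{Amplitudes with Neumann boundary}

\begin{definition}
For $t>0$, the amplitude $\cA_t$ is the function such that, for all measurable $F\geq0$,
\[
(\cA_t,F)=\int\E_\phi\big[e^{-\mu M(0,t)}F(\phi_t)\big]\,\sm(\dd\phi).
\]
We write $\cA^0_t$ for the amplitude with $\mu=0$ and the same $\beta,\mu_B$. The amplitude with
insertion at $b=e^{i\vartheta}$ is $\cA_{t,b}(\phi)=\cA_t(\phi(\cdot+\vartheta))$.
\end{definition}

\begin{proposition}\label{bound}
These densities exist, $0\leq\cA_t\leq\cA_t^0$, and $\cA^0_{t+r}=S_r\cA^0_t$. For every $R>0$,
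\[
\|\cA_t^0(c,\cdot)\|_{L^2(\P_\T)}\leq C_{t,R}\min(e^{\beta c/2},e^{-Rc}).
\]
\end{proposition}

\begin{proof}
Start the process from $\sqrt2\varphi+\beta\Gamma_0$, and let $Y$ be the nonconstant part of
$\phi_t$. Its modes are independent Gaussians with means $\beta e^{-kt}/(2k)$ and variances
$(1+e^{-2kt})/(2k)$. The ratios of these variances to those of $\P_\T$ are at most $1+e^{-2t}<2$. The
ratios tend to $1$, and the means to $0$, exponentially fast. Hence $Y$ has a density
$\rho\in L^p(\P_\T)$ for some $p>2$ (any $p<1+e^{2t}$ will do).

Put $J_c=\exp(-\mu_Be^{\gamma c/2}\ell)$ and $a(c,\cdot)=e^{\beta c/2}\rho\,\E[J_c\,|\,Y=\cdot\,]$.
Then $\cA^0_t$ is the convolution of $a$, in the variable $c$, with the heat kernel at time $t$. Let
$p'$ be the exponent conjugate to $p-1$. By the Jensen and H\"older inequalities,
\[
\|a(c,\cdot)\|_{L^2(\P_\T)}^2\leq e^{\beta c}\,\E[\rho(Y)J_c^2]
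\leq e^{\beta c}\,\E_\T[\rho^p]^{\frac1{p-1}}\,\E[J_c^{2p'}]^{\frac1{p'}}.
\]
The last factor is at most $1$. By (G1) it decays faster than any exponential as $c\to+\infty$. So
$a$ satisfies the stated bound, and convolution with a Gaussian preserves it. The other claims
follow from $e^{-\mu M}\leq1$ and the symmetry of $S_r$.
\end{proof}

\begin{proposition}[Gluing]\label{gluing}
Let $q=e^{-2t}$, and let $\cA^{(j)}$ be the amplitude with parameters $\beta_j,\mu_{B_j}$. Then
\[
\Big\langle V_{\frac{\beta_1}2}(b_1)V_{\frac{\beta_2}2}\Big(\frac q{b_2}\Big)\Big\rangle^{\A_q^1}
=\frac{q^{-1/12}}{\sqrt2}\,\big(\cA^{(1)}_{t,b_1},\cA^{(2)}_{t,1/b_2}\big).
\]
\end{proposition}

\begin{proof}
Condition the Neumann field, without insertions, on its value $\phi_t$. For both covariances in
\eqref{green}, the mode $k$ on $[0,t]$ then has mean and covariance
\[
\frac{\cosh(ks)}{\cosh(kt)}\varphi_k(t),\qquad
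\frac{\cosh(ks)\sinh(k(t-s'))}{k\cosh(kt)}\quad(s\leq s').
\]
In both cases the zero mode is a Brownian motion run backwards from $c_t$. So the conditional law on
$[0,t]\times\T$ is the same for the disk and the annulus. On the annulus, the two halves are
conditionally independent and are exchanged by $s\mapsto2t-s$.

Thus on $[0,t]\times\T$ the field is a function of $\phi_t$, smooth near $s=0$, plus an independent
Gaussian field. Applying the Girsanov transform to the second summand defines
\[
E_1(\phi_t)=\E\big[V_{\beta_1/2}(b_1)e^{-\mu M(0,t)-\mu_{B_1}M^\partial(\{s=0\})}\,\big|\,\phi_t\big],
\]
which is the same function in the two geometries. Define $E_2$ likewise from
$\beta_2,\mu_{B_2},1/b_2$. Let $\rho_{\mathbb D}$ and $\rho_\A$ be the densities of $\phi_t$ with
respect to $\mu_0$ for the disk and the annulus. Then the two amplitudes are $\rho_{\mathbb D}E_1$ and
$\rho_{\mathbb D}E_2$, while \eqref{defcorr} equals $Z\int E_1E_2\,\rho_\A\,\dd\mu_0$.

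It remains to compare the densities. A centred mode of variance $1/(2k\kappa)$ has density
$\kappa\, e^{2k(1-\kappa)|\varphi_k|^2}$ with respect to its law under $\P_\T$. By \eqref{green},
\[
\kappa_{\mathbb D}=\frac1{1+q^k},\qquad
\kappa_\A=\frac{1-q^k}{1+q^k},\qquad\text{so}\qquad
1-\kappa_\A=2(1-\kappa_{\mathbb D}),\quad \kappa_\A=(1-q^{2k})\kappa_{\mathbb D}^2 .
\]
Hence $\rho_\A=\rho_{\mathbb D}^2\prod_{k\geq1}(1-q^{2k})$, and \eqref{Z} gives the result.
\end{proof}

\begin{remark}\label{remconst}
The amplitude of \cite{Wu} contains a determinant and equals $2^{-1/2}q^{-1/24}\cA_t$. In that
normalisation we find the gluing constant $\sqrt2$, where \cite{Wu} has $\sqrt\pi$. This affects only
the numerical prefactor in \eqref{bootstrap}.
\end{remark}

\section{The spectral resolution of the Liouville Hamiltonian}

This section defines the coefficients $\cW$ and states the results on the bulk theory that we use.

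\subsection{Verma modules and the chiral vertex operator}\label{secVerma}

For $P\in\R$, let $\cV_P$ be the Verma module with central charge $c_L$ and highest weight vector
$|P\rangle$ of weight $\Delta_{Q+iP}=(Q^2+P^2)/4$. It has the basis $L_{-\nu}|P\rangle$, indexed by
Young diagrams. The Shapovalov matrix $\mathsf F_P$ of this basis is real, polynomial in $P$, and
positive definite for every real $P$ by Kac's determinant formula. The vectors
\[
e_\nu=\sum_{|\nu'|=|\nu|}\mathsf F_P^{-1/2}(\nu,\nu')\,L_{-\nu'}|P\rangle
\]
form an orthonormal basis.

On $\cV_{P_1}\otimes\cV_{P_2}$, let $L_n$ and $\widetilde L_n$ act on the first and second factor.
The vector $e_\nu\otimes e_{\tnu}$ is said to have level $|\nu|+|\tnu|$. Put
\begin{equation}\label{defK}
K_n=L_n-\widetilde L_{-n}-L_0+\widetilde L_0+n\Delta_\beta,\qquad n\in\Z .
\end{equation}
The chiral vertex operator $V(z)$ of weight $\Delta_\beta$ is defined by
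$[L_n,V(z)]=z^n(z\partial_z+(n+1)\Delta_\beta)V(z)$ and $\langle P_1|V(1)|P_2\rangle=1$; see
\cite{Tes}. At $z=1$ this gives $[L_n-L_0,V(1)]=n\Delta_\beta V(1)$. So the linear form
$w(u\otimes u')=\langle u,V(1)u'\rangle$, built with the bilinear Shapovalov form, satisfies
\begin{equation}\label{defw}
w\circ K_n=0\quad(n\in\Z),\qquad w(e_\emptyset\otimes e_\emptyset)=1 .
\end{equation}
The coefficients in \eqref{torusblock} are $\cW_\beta^{P_1,P_2}(\nu,\tnu)=w(e_\nu\otimes e_{\tnu})$.

\begin{lemma}\label{unique}
If a linear form $\Lambda$ on $\cV_P\otimes\cV_P$ satisfies $\Lambda\circ K_n=0$ for all $n$, then
$\Lambda=\Lambda(e_\emptyset\otimes e_\emptyset)\,w$. Moreover $\cW^P_\beta(\nu,\tnu)$ is real,
continuous in $P$, and symmetric in $(\nu,\tnu)$.
\end{lemma}

\begin{proof}
Let $n\geq1$ and let $u$ have a given level. Up to terms of lower level, $K_{-n}u=L_{-n}u$ and
$K_nu=-\widetilde L_{-n}u$. By induction on the level, $\Lambda$ is determined by its value on
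$e_\emptyset\otimes e_\emptyset$. The same recursion shows that the values of $w$ on the vectors
$L_{-\nu}|P\rangle\otimes L_{-\tnu}|P\rangle$ are real polynomials in $P$. Finally, exchanging the two
factors turns $K_n$ into $-K_{-n}$. It therefore preserves \eqref{defw}, and hence $w$.
\end{proof}

\subsection{The free field theory}

Let $\cC$ be the following space of smooth functions of $c$ and finitely many modes: each
derivative is bounded, for every $R$, by $C_Re^{-R|c|}$ times a fixed polynomial in the nonzero modes.
Define $\bA_0=\tA_0=\frac i2(\partial_0+Q)$ and, for $n\geq1$,
\[
\bA_n=\tfrac i2\partial_n,\quad\bA_{-n}=\tfrac i2(\partial_{-n}-2n\varphi_n),\quad
\tA_n=\tfrac i2\partial_{-n},\quad\tA_{-n}=\tfrac i2(\partial_n-2n\varphi_{-n}).
\]
The free Virasoro operators are
\begin{equation}\label{defL0}
\bL_n^0=-i(n+1)Q\bA_n+\sum_{m\in\Z}:\!\bA_{n-m}\bA_m\!:\,,
\end{equation}
and $\tL^0_n$ is defined likewise from $\tA$. Normal ordering puts the larger index on the right.
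One has $\bL^0_0+\tL_0^0=\frac{Q^2}2-\cL$, and complex conjugation exchanges $\bL_n^0$ and
$\tL^0_n$. These operators preserve $\cC$, and so does $S_s$. On $\cC$ we have
$\bA_nS_s=e^{-ns}S_s\bA_n$: for $n\geq0$ differentiate under the expectation, and for $n<0$ take
adjoints. The same holds for $\tA_n$. Consequently
\begin{equation}\label{commute}
\bL_n^0S_s=e^{-ns}S_s\bL_n^0,\qquad\tL_n^0S_s=e^{-ns}S_s\tL_n^0\qquad(n\in\Z).
\end{equation}

\begin{proposition}[{\cite[Section 4.4]{GKRV}}]\label{free}
For $P\in\R$ there is a linear map $u\mapsto\Psi^0[u]$ on $\cV_P\otimes\cV_P$ which sends
$e_\emptyset\otimes e_\emptyset$ to $e^{iPc}$ and intertwines $L_n,\widetilde L_n$ with
$\bL_n^0,\tL_n^0$. One has $\Psi^0[e_\nu\otimes e_{\tnu}]=e^{iPc}\,\mathsf h_{P,\nu,\tnu}(\varphi)$,
where the $\mathsf h_{P,\nu,\tnu}$ are polynomials depending continuously on $P$. For each $P$ they
form an orthonormal basis of $L^2(\P_\T)$.
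\end{proposition}

\subsection{The eigenstates for \texorpdfstring{$\mu>0$}{mu>0}}

The Fourier modes $\int e^{in\theta}e^{\gamma\phi(\theta)}\dd\theta$ of the potential are defined as
bilinear forms, through the Girsanov transform. For functions of finitely many modes,
\begin{equation}\label{defU}
\cU_n(F,F')=\int_\T e^{in\theta}\int e^{\gamma c}\,(FF')(\phi+\gamma\Gamma_\theta)\,
\mu_0(\dd\phi)\,\dd\theta .
\end{equation}
The Liouville Virasoro operators are the following forms on $\cC$:
\begin{equation}\label{defL}
\bL_n=\bL_n^0+\tfrac\mu2\,\cU_n,\qquad\tL_n=\tL_n^0+\tfrac\mu2\,\cU_{-n}.
\end{equation}
The Hamiltonian is $\mathbf H=\bL_0+\tL_0$. Its form domain $\cD\subset L^2(\mu_0)$ is the completion
of $\cC$ for
\[
\|F\|_\cD^2=\int\Big(|\nabla F|^2+\frac{Q^2}2|F|^2\Big)\dd\mu_0+\mu\,\cU_0(F,\bar F),\qquad
|\nabla F|^2=\frac12\sum_{k\in\Z}|\partial_kF|^2 .
\]
Fix $\delta\in(0,\beta/2)$. Put $\omega=\cosh(\delta c)$, $\cD_+=\omega\cD$ and
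$\cD_-=\omega^{-1}\cD$, with the norms carried over from $\cD$. The space $\cC$ is dense in both.

\begin{theorem}[{\cite[Sections 5 and 6]{GKRV}, \cite[Theorems 1.1 and 1.2]{BGKRV}}]\label{bulk}
Let $\mu>0$.
\begin{enumerate}
\item[(1)] The forms $\bL_n,\tL_n$ are bounded on $\cD\times\cD$.
\item[(2)] The function $\Psi_\alpha$ of \eqref{defG} extends from $\alpha\in(Q-\delta,Q)$ to a
holomorphic family in $\cD_+$ on the strip $|\Re\alpha-Q|<\delta$.
\item[(3)] For $P>0$ there is a linear map $u\mapsto\Psi[u]$ from $\cV_P\otimes\cV_P$ to $\cD_+$ with
$\Psi[e_\emptyset\otimes e_\emptyset]=\Psi_{Q+iP}$. Tested against $\cC$, it satisfies
$\bL_n\Psi[u]=\Psi[L_nu]$ and $\tL_n\Psi[u]=\Psi[\widetilde L_nu]$.
\item[(4)] (Feynman--Kac formula.) If $u$ has level $N$ and $\lambda=\frac{P^2}2+N$, then for $r>0$
\[
\E_\phi\big[e^{-\mu M(0,r)}\Psi[u](\phi_r)\big]=e^{-\lambda r}\,\Psi[u](\phi)\qquad\mu_0\text{-a.e.}
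\]
\item[(5)] (Plancherel formula.) Put $H_{P,\nu,\tnu}=\Psi[e_\nu\otimes e_{\tnu}]$. For real
$F,F'\in\omega^{-1}L^2(\mu_0)$,
\begin{equation}\label{plancherel}
(F,F')=\frac1{2\pi}\int_I\sum_{\nu,\tnu}(F,H_{P,\nu,\tnu})\,\overline{(F',H_{P,\nu,\tnu})}\,\dd P .
\end{equation}
\end{enumerate}
\end{theorem}

The forms $\bL_n$, $\tL_n$ and $\cU_n$ are also bounded on $\cD_+\times\cD_-$, and (3) is meant for
these extensions. For $\cU_n$ this is the Cauchy--Schwarz inequality. For the other two, conjugation by
$\omega$ replaces $\partial_0$ by $\partial_0+\omega'/\omega$. This adds only bounded functions of $c$
multiplied by $1$, $\bA_n$ or $\tA_n$, and such terms map $\cD$ boundedly to $L^2(\mu_0)$.

When $\mu=0$ we set $\Psi[u]=\Psi^0[u]$ and $\Psi_\alpha=e^{(\alpha-Q)c}$. Then (4) is immediate,
and \eqref{plancherel} holds with $I=\R$, by Proposition \ref{free} and the Fourier transform in $c$.

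\section{Ward's identity}

Here is the main step of the proof. In this section $P>0$ if $\mu>0$, and $P\in\R$ if $\mu=0$.

\begin{proposition}\label{ward}
Let $u\in\cV_P\otimes\cV_P$ have level $N$. Then, for all $t>0$,
\[
(\cA_t,\Psi[u])=e^{-Nt}\,w(u)\,(\cA_t,\Psi_{Q+iP}).
\]
\end{proposition}

\subsection{Reparametrisations of the boundary circle}

Let $\bK_n^0$ be the operator \eqref{defK} built from $\bL^0$ and $\tL^0$. Take $n\geq1$ and put
\[
y_k=k\varphi_k,\qquad p_n=nQy_{-n}+\sum_{0<k<n}y_{-k}y_{k-n}.
\]
Expanding \eqref{defL0} gives $\bL_0^0-\tL_0^0=\sum_ky_k\partial_k$ and
\begin{align*}
\bL_n^0&=\phantom{-}\frac{nQ}2\partial_n-\frac14\sum_k\partial_{n-k}\partial_k
+\sum_{k>n}y_{k-n}\partial_k,\\
\tL_{-n}^0&=-\frac{nQ}2\partial_n-\frac14\sum_k\partial_{n-k}\partial_k
-\sum_{k<n}y_{k-n}\partial_k-p_n .
\end{align*}
The second order terms cancel in the difference, and we get
\begin{equation}\label{firstorder}
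\bK^0_n=\sum_k\xi_k\partial_k+p_n+n\Delta_\beta,\qquad \xi_k=y_{k-n}-y_k+nQ\,\mathbf 1_{k=n}.
\end{equation}
The $\xi_k$ are the Fourier coefficients of $v\phi'+Qv'$, where $v(\theta)=-i(e^{in\theta}-1)$. This
is the infinitesimal form of $\phi\mapsto\phi\circ f+Q\log f'$, for a vector field with $v(0)=0$.

\begin{lemma}\label{IBP}
For $n\geq1$ and $F\in\cC$, we have $\int\bK_n^0F\,\dd\sN_\beta=0$.
\end{lemma}

\begin{proof}
Under $\sN_\beta$ the zero mode has density $e^{\beta c/2}$. The mode $k\geq1$ has density
proportional to $\exp(-k|\varphi_k-\frac\beta{2k}|^2)$. Hence
\[
\int\Big(\partial_k+\operatorname{sgn}(k)\,y_{-k}+\frac\beta2\Big)F'\,\dd\sN_\beta=0
\qquad(k\in\Z,\ F'\in\cC).
\]
Choose $m>n$ such that $F$ depends only on the modes $|k|\leq m-n$. Apply the identity to
$F'=\xi_kF$ and sum over $|k|\leq m$. The terms $\partial_k\xi_k=-k$ sum to zero. The other two sums are
\begin{align*}
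\sum_{|k|\leq m}\xi_k&=nQ+\sum_{m-n<j\leq m}(y_{-j-n}-y_j),\\
\sum_{|k|\leq m}\operatorname{sgn}(k)\,y_{-k}\,\xi_k&=p_n-\sum_{m-n<j\leq m}y_jy_{-j-n}.
\end{align*}
In the second line, the terms $y_{-k}y_k$ cancel under $k\mapsto-k$, and the terms $y_{-k}y_{k-n}$
with $n<k\leq m$ cancel against those with index $n-k$. We obtain
\[
\int\Big(\sum_k\xi_k\partial_k+p_n+\frac{n\beta Q}2
+\sum_{m-n<j\leq m}\Big[\frac\beta2(y_{-j-n}-y_j)-y_jy_{-j-n}\Big]\Big)F\,\dd\sN_\beta=0 .
\]
In each of the $n$ brackets, $y_j$ and $y_{-j-n}$ are independent of each other and of the variables
of $F$. Their means are $\beta/2$ and $-\beta/2$. So each bracket can be replaced by its mean
$-\beta^2/4$. Since $\beta Q/2-\beta^2/4=\Delta_\beta$, the lemma follows from \eqref{firstorder}.
\end{proof}

We now include the boundary potential. It is constant along the flow of $v\phi'+Qv'$, so we can avoid
differentiating it.

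\begin{proposition}\label{wardm}
For $n\in\Z$ and $F\in\cC$, we have $\int\bK_n^0F\,\dd\sm=0$.
\end{proposition}

\begin{proof}
Since $\bK_0^0=0$ and $\bK^0_{-n}F=-\overline{\bK^0_n\bar F}$, we may assume $n\geq1$. Let $D$ be the
real or the imaginary part of the operator $\bK_n^0$. By \eqref{firstorder}, $D$ is the sum of a real
polynomial and of the derivation $X$ along $v\phi'+Qv'$, where now $v=\sin n\theta$ or
$v=1-\cos n\theta$. Lemma \ref{IBP}, applied to real functions, gives $\int DF\,\dd\sN_\beta=0$ for all
$F\in\cC$.

Let $\Phi(\phi)=e^{i\langle\phi,h\rangle}$ with $h$ a real trigonometric polynomial. Replacing $F$ by
$\Phi F$ gives
\begin{equation}\label{leibniz}
\int F\,X\Phi\,\dd\sN_\beta=-\int\Phi\,DF\,\dd\sN_\beta .
\end{equation}
As $X\Phi=i\langle v\phi'+Qv',h\rangle\Phi$, dominated convergence extends this to all real
$h\in C^\infty(\T)$.

Let $f_\tau$ be the flow of $v$ on $\T$. It fixes $0$, and the flow of $X$ is
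$T_\tau\phi=\phi\circ f_\tau+Q\log f_\tau'$. Up to a constant factor, $\Phi\circ T_\tau$ has the same
form as $\Phi$, and $\partial_\tau(\Phi\circ T_\tau)=X(\Phi\circ T_\tau)$. So \eqref{leibniz} yields
\begin{equation}\label{flow}
\int(\Phi\circ T_1-\Phi)\,F\,\dd\sN_\beta
=-\int_0^1\!\!\int(\Phi\circ T_\tau)\,DF\,\dd\sN_\beta\,\dd\tau .
\end{equation}
Each side is the integral of $\Phi$ against a finite complex Borel measure on $H^{-1}(\T)$. The two
measures have the same Fourier transform, so they are equal. Hence \eqref{flow} holds for every
bounded Borel function $\Phi$.

Take $\Phi=\exp(-\mu_BM_\eps^\partial(\cdot,\chi))$ with $\chi\geq0$. Let $\eps\to0$, and then let
$\chi$ increase to $1$ on $\T\setminus\{0\}$. By (G1) and (G2), for each $\tau$ the function
$\Phi\circ T_\tau$ tends to the same limit $e^{-\mu_BM^\partial(\T)}$. By bounded convergence, the left
side of \eqref{flow} tends to $0$ and the right side tends to $-\int DF\,\dd\sm$.
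\end{proof}

\subsection{Estimation of the bulk potential}

In this subsection $\mu>0$. Let $\cX=L^2(\omega^2(1+e^{\gamma c})\mu_0)$. By Proposition \ref{bound},
$\cA_s^0\in\cX$ for all $s>0$.

\begin{lemma}\label{smoothing}
For $r>0$, the operator $S_r$ is bounded from $\cX$ to $\cD_-$. In particular
$\cA^0_s=S_{s/2}\cA^0_{s/2}\in\cD_-$.
\end{lemma}

\begin{proof}
It is enough to bound $\|\omega S_rg\|_\cD$ for $g\in\cC$. The operator $S_r$ is the product of a
Gaussian convolution in $c$ and of the self-adjoint Ornstein--Uhlenbeck semigroup on $L^2(\P_\T)$.
Convolution with a Gaussian or with its derivative is bounded on $L^2(\omega^2\dd c)$. With the
spectral theorem, this bounds the $L^2$ norms of $\omega S_rg$ and $|\nabla(\omega S_rg)|$.

For the potential term, note that shifting $\phi_0$ by $\gamma\Gamma_\theta$ shifts the mode $k$ of
$\phi_r$ by $\gamma e^{-kr-ik\theta}/(2k)$. By the Cameron--Martin formula and the Cauchy--Schwarz
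inequality,
\[
|S_rg(\phi+\gamma\Gamma_\theta)|^2\leq
\exp\Big(\sum_{k\geq1}\frac{\gamma^2}{k(e^{2kr}-1)}\Big)\,S_r(|g|^2)(\phi).
\]
Hence $\cU_0(\omega S_rg,\omega S_r\bar g)\leq C\int|g|^2S_r(\omega^2e^{\gamma c})\,\dd\mu_0
\leq C'\|g\|_\cX^2$.
\end{proof}

\begin{lemma}\label{kato}
Let $u$ have level $N$, and put $\Psi=\Psi[u]$ and $\lambda=\frac{P^2}2+N$. For all $n\in\Z$,
\[
\mu\int_0^1\big|\cU_n(\Psi,\cA^0_s)\big|\,\dd s\leq e^\lambda\,(|\Psi|,\cA_1^0)<\infty .
\]
\end{lemma}

\begin{proof}
Let $g\geq0$ be a smooth compactly supported function of $c$ and finitely many modes, and let
$F=S_rg$. Then $F\geq0$ and $F\in\cC$. Moreover $F$ and $|\nabla F|$ are $O(e^{-R|c|})$ for every $R$,
uniformly in the nonzero modes. We first prove Kato's inequality in the form
\begin{equation}\label{katoineq}
\mu\,|\cU_n(\Psi,F)|\leq\big(|\Psi|,(\cL+\lambda)F\big).
\end{equation}

The form $\cE=\mathbf H-\frac{Q^2}2-\lambda=-\cL-\lambda+\mu\,\cU_0$ is bounded on $\cD_+\times\cD_-$.
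By Theorem \ref{bulk}(3), $\cE(\Psi,\cdot)=0$. Choose $\psi_j\in\cC$ converging to $\Psi$ in $\cD_+$.
Fix $\eps>0$ and set
\[
\sigma_j=(|\psi_j|^2+\eps^2)^{1/2},\qquad F_j=F\,\bar\psi_j/\sigma_j\in\cC .
\]
We have $|F_j|\leq F$ and $|\nabla F_j|\leq|\nabla F|+2\eps^{-1}F|\nabla\psi_j|$. So $(F_j)$ is bounded
in $\cD_-$, and
\[
\cE(\psi_j,F_j)=\cE(\psi_j-\Psi,F_j)\longrightarrow0 .
\]
The function $z\mapsto(|z|^2+\eps^2)^{1/2}$ is convex and $\cL$ is a diffusion generator. Therefore
$\Re(\bar\psi_j\cL\psi_j)/\sigma_j\leq\cL\sigma_j$ pointwise. We also have $\lambda\geq0$ and
$|\psi_j|^2/\sigma_j\leq\sigma_j$. Taking the real part of $\cE(\psi_j,F_j)$, we get
\[
\mu\,\cU_0\big(|\psi_j|^2/\sigma_j,F\big)\leq\big((\cL+\lambda)\sigma_j,F\big)+o(1)
=\big(\sigma_j,(\cL+\lambda)F\big)+o(1).
\]
On the other hand $|\psi_j|\leq|\psi_j|^2/\sigma_j+\eps$, so \eqref{defU} gives
\[
|\cU_n(\psi_j,F)|\leq\cU_0\big(|\psi_j|^2/\sigma_j,F\big)+\eps\,\cU_0(1,F).
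\]
Letting $j\to\infty$ and then $\eps\to0$ proves \eqref{katoineq}.

The right side of \eqref{katoineq} equals $e^{-\lambda r}\partial_r[e^{\lambda r}(|\Psi|,S_rg)]$.
Multiply by $e^{\lambda r}\geq1$, integrate, and use $(|\Psi|,g)\geq0$. For $a\in(0,1)$ this gives
\[
\mu\int_0^{1-a}|\cU_n(\Psi,S_rg)|\,\dd r\leq e^{\lambda}\,(|\Psi|,S_{1-a}g).
\]
The functions $g$ considered so far are dense in the nonnegative cone of $\cX$. By Lemma
\ref{smoothing} and Fatou's lemma, the inequality holds on the whole cone. Take $g=\cA^0_a$, so that
$S_rg=\cA^0_{a+r}$, and let $a\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{ward}}

Let $u$ have level $N$ and put $\lambda=\frac{P^2}2+N$. For $0<s<t$, the Markov property and Theorem
\ref{bulk}(4) give
\[
(\cA_s^0,\Psi[u])=e^{\lambda(t-s)}\int\E_\phi\big[e^{-\mu M(s,t)}\Psi[u](\phi_t)\big]\,\sm(\dd\phi).
\]
Since $(\cA_t^0,|\Psi[u]|)<\infty$, dominated convergence shows that
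\begin{equation}\label{Lambda}
\Lambda(u):=\lim_{s\to0}(\cA^0_s,\Psi[u])=e^{\lambda t}(\cA_t,\Psi[u]).
\end{equation}
The limit defines a linear form $\Lambda$ on $\cV_P\otimes\cV_P$. By Lemma \ref{unique}, it suffices to
prove that $\Lambda(K_nu)=0$ for $n\neq0$.

\medskip\noindent\textbf{The case $\mu=0$.} Here $\Lambda(u)=\int\Psi^0[u]\,\dd\sm$. Polynomials in the
nonzero modes are $\sm$-integrable, by (G1) and $\beta>0$. Apply Proposition \ref{wardm} to
$\chi(c/R)\Psi^0[u]$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Letting $R\to\infty$ gives
$\Lambda(K_nu)=0$.

\medskip\noindent\textbf{The case $\mu>0$.} Put
\[
K_{n,s}=e^{-ns}L_n-e^{ns}\widetilde L_{-n}-L_0+\widetilde L_0+n\Delta_\beta .
\]
Let $\bK^0_{n,s}$ and $\bK_{n,s}$ be the same expression in the free and in the Liouville operators.
By \eqref{commute} and Proposition \ref{wardm}, for $F\in\cC$,
\[
(\bK^0_{n,s}F,\cA_s^0)=\int S_s\bK^0_{n,s}F\,\dd\sm=\int\bK_n^0S_sF\,\dd\sm=0 .
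\]
By \eqref{defL}, $\bK_{n,s}=\bK^0_{n,s}-\mu\sinh(ns)\,\cU_n$. As $\cA^0_s\in\cD_-$, it follows that
\[
(\bK_{n,s}F,\cA^0_s)=-\mu\sinh(ns)\,\cU_n(F,\cA^0_s).
\]
Both sides are continuous in $F\in\cD_+$, so we may take $F=\Psi[u]$. By Theorem \ref{bulk}(3),
\begin{equation}\label{defect}
\big(\Psi[K_{n,s}u],\cA_s^0\big)=-\mu\sinh(ns)\,\cU_n(\Psi[u],\cA_s^0).
\end{equation}
By \eqref{Lambda}, the left side tends to $\Lambda(K_nu)$ as $s\to0$. If this limit were nonzero, we
would have $|\cU_n(\Psi[u],\cA_s^0)|\geq C/s$ for some $C>0$ and all small $s$. This contradicts Lemma
\ref{kato}. \qed

\section{The bulk-boundary correlator on the spectral line}

\begin{proposition}\label{propG}
The function $G^{\mu_B}(\cdot,\beta)$ extends holomorphically to $|\Re\alpha-Q|<\beta/2$. On this
strip, for every $t>0$,
\begin{equation}\label{Gamp}
G^{\mu_B}(\alpha,\beta)=e^{-(\alpha-Q)^2t/2}\,(\cA_t,\Psi_\alpha).
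\end{equation}
For real $P$ we have $\overline{G^{\mu_B}(Q+iP,\beta)}=G^{\mu_B}(Q-iP,\beta)$.
\end{proposition}

\begin{proof}
Let $a=\alpha-Q\in(-\beta/2,0)$. The measure $e^{\gamma as}M$ in \eqref{defG} is the chaos of the
drifted process $\phi_s+as$. Apply the Markov property at time $t$, and remove the drift of the zero
mode on $[0,t]$ by the Girsanov density $e^{a(c_t-c_0)-a^2t/2}$. This gives
\[
\Psi_\alpha(\phi)=e^{-a^2t/2}\,\E_\phi\big[e^{-\mu M(0,t)}\Psi_\alpha(\phi_t)\big]
\]
for every initial field $\phi$. Integrating against $\sm$ proves \eqref{Gamp} for these $\alpha$.

The right side of \eqref{Gamp} is holomorphic on the strip, by Proposition \ref{bound} and (for
$\mu>0$) Theorem \ref{bulk}(2), since $\delta<\beta/2$ was arbitrary. It is real on a real interval,
so the last claim follows by Schwarz reflection.
\end{proof}

\section{The conformal bootstrap formula}

We now prove \eqref{bootstrap} and \eqref{doubling}. The operator
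$\bL_0-\tL_0=\sum_kk\varphi_k\partial_k$ generates the rotations of the circle, which preserve $\cC$
and $\mu_0$. It acts on $H_{P,\nu,\tnu}$ by the scalar $|\nu|-|\tnu|$. So, for $b=e^{i\vartheta}$,
\[
H_{P,\nu,\tnu}(\phi(\cdot-\vartheta))=b^{|\tnu|-|\nu|}H_{P,\nu,\tnu}(\phi).
\]
Together with Propositions \ref{ward} and \ref{propG}, this gives, for $q=e^{-2t}$,
\begin{equation}\label{descendant}
(\cA_{t,b},H_{P,\nu,\tnu})=q^{\frac{P^2}4}\,G^{\mu_B}(Q+iP,\beta)\,\cW^P_\beta(\nu,\tnu)
\Big(\frac{\sqrt q}b\Big)^{|\nu|}(\sqrt q\,b)^{|\tnu|}.
\end{equation}

Take $\delta<\min(\beta_1,\beta_2)/2$. By Proposition \ref{bound}, the Plancherel formula
\eqref{plancherel} applies to the two amplitudes of Proposition \ref{gluing}. Its sum and integral
converge absolutely, by the Cauchy--Schwarz inequality. Since $\cW^P_{\beta_2}$ is real,
\eqref{descendant} shows that its general term is
\[
G^{\mu_{B_1}}(Q+iP,\beta_1)\,G^{\mu_{B_2}}(Q-iP,\beta_2)\,q^{\frac{P^2}2}\,
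\cW^P_{\beta_1}(\nu,\tnu)\,\cW^P_{\beta_2}(\nu,\tnu)
\Big(\frac q{b_1b_2}\Big)^{|\nu|}(qb_1b_2)^{|\tnu|}.
\]
Summing over $\nu,\tnu$ and integrating over $P$ gives \eqref{bootstrap}. By Lemma \ref{unique},
$\cW^P_{\beta_2}(\nu,\tnu)=\cW^P_{\beta_2}(\tnu,\nu)$. So the two series in \eqref{doubling} agree term
by term.

\section{Convergence and continuity of the conformal block}

It remains to show that the block converges at every $P$, including possible zeros of $G$.

\begin{proposition}\label{conv}
For $\beta\in(0,Q)$ and $q\in(0,1)$, the series
$\sum_{\nu,\tnu}\cW^P_\beta(\nu,\tnu)^2\,q^{|\nu|+|\tnu|}$ converges locally uniformly in $P\in\R$.
\end{proposition}

\begin{proof}
The statement does not involve $\mu$ or $\mu_B$, so we take $\mu=0$ and $\mu_B=1$. Let $q=e^{-2t}$ and
\[
\widehat\cA(P)=\int_\R e^{iPc}\cA^0_t(c,\cdot)\,\dd c .
\]
By Proposition \ref{bound}, $\widehat\cA$ is holomorphic on $|\operatorname{Im}P|<\beta/2$, with values
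in $L^2(\P_\T)$. It is not identically zero, because $\E_\T[\widehat\cA(0)]$ is the total mass of $\sm$.
Given $P_0\in\R$, we can therefore write $\widehat\cA(P)=(P-P_0)^mB(P)$, with $m\geq0$, $B$ holomorphic
and $B(P_0)\neq0$.

For real $P\neq P_0$, Proposition \ref{ward} with $\mu=0$ reads
\[
\E_\T\big[B(P)\,\mathsf h_{P,\nu,\tnu}\big]
=q^{(|\nu|+|\tnu|)/2}\,\cW_\beta^P(\nu,\tnu)\,\E_\T[B(P)].
\]
By continuity this also holds at $P_0$. The $\mathsf h_{P_0,\nu,\tnu}$ form an orthonormal basis and
$B(P_0)\neq0$, so $\E_\T[B(P_0)]\neq0$. For real $P$ near $P_0$, Parseval's identity now gives
\[
\sum_{\nu,\tnu}\cW_\beta^P(\nu,\tnu)^2\,q^{|\nu|+|\tnu|}
=\frac{\E_\T[|B(P)|^2]}{|\E_\T[B(P)]|^2}.
\]
The right side is finite and continuous. The terms on the left are nonnegative and continuous. By
Dini's theorem, the convergence is uniform near $P_0$.
\end{proof}

Apply Proposition \ref{conv} to $\beta_1$ and to $\beta_2$. By the Cauchy--Schwarz inequality, the
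series \eqref{annblock} converges absolutely and locally uniformly in $P\in\R$, so its sum is
continuous. This completes the proof of Theorem \ref{main}. \qed

\end{document}
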